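\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{Correlation via Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
We give a short proof of the following result.
\begin{thm}[Correlation Theorem]\label{main}
Suppose that $f:X\to B$ is a proper morphism between integral varieties,
and that its general fiber is integral, of positive dimension, and of
general type. For every sufficiently large $n$ there exist a variety $W$ of
general type and a dominant rational map $h:X^n_B\dashrightarrow W$ which
is generically finite on the general fiber of $X^n_B\to B$.
\end{thm}
Together with Lang's conjectures, this leads to uniform bounds for rational
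points. Our proof also gives an explicit value of $n$, which we record in
the last section.

Caporaso, Harris and Mazur \cite{CHM} proved the theorem for curves and
conjectured it in general. The case of surfaces is the main theorem of
Hassett's paper \cite{Ha}, and Abramovich \cite{Ab} settled all dimensions.
Their proofs have three steps in common:
\begin{enumerate}
\item Reduce to a family of maximal variation. This introduces a finite
group quotient, to which pluricanonical forms must be descended.
\item Produce forms from the bigness of $f_*\omega^m_{X/B}$, due in general
to Viehweg and Koll\'ar \cite{V2,K1}.
\item Replace the family by one whose fiber powers have canonical
singularities, so that the forms survive on a resolution.
\end{enumerate}
The third step is the main obstacle. It is carried out with stable curves
in \cite{CHM}, with the moduli space of stable surfaces in \cite{Ha}, and
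with de Jong's alterations in \cite{Ab}. One can also use weak semistable
reduction \cite{AK}; see the survey \cite[\S3.3]{Ca}.

The proof below has none of these steps. Besides resolution of
singularities and duality for finite morphisms, its one substantial input
is Viehweg's weak positivity theorem \cite{V1}, on which the second step
above already rests. We place the fibers in projective space by a
pluricanonical map, and let $W_n$ be the variety parametrized by the
cross-ratios of $n$ points on a fiber. Forgetting points one at a time
gives a tower of smooth projective varieties
$$W_n\longrightarrow W_{n-1}\longrightarrow\cdots\longrightarrow W_q$$
with $q$ independent of $n$. We make two observations about it.
\begin{quote}
Pull the family back to the \emph{top} of the tower. The direct image $E$
of its relative pluricanonical sheaf maps to the relative pluricanonical
bundle of \emph{every} stage, however badly the family degenerates.
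\end{quote}
\begin{quote}
The cross-ratios are quotients of products of determinants of these maps.
The weak positivity of $E$ therefore bounds $K_{W_n/W_q}$ from below by the
polar divisors of many cross-ratios.
\end{quote}
An average over the orderings of the points then shows that $K_{W_n}$ is
big.

Several ingredients are borrowed. Birationally, $W_n$ is the pointed moduli
space of \cite{Ab}, and its description by a projective frame is classical
\cite{DO}. Determinants of pluricanonical forms on a fiber power come from
Viehweg \cite{V1,V2}. Upgrading semipositivity by means of projective
invariants of the fibers is the idea behind \cite{V2} and Koll\'ar's
ampleness lemma \cite{K2}. The first observation is a variant of Viehweg's
base change lemma \cite[\S3]{V1}, and averaging over marked points is
familiar from the study of $\overline{M}_{g,n}$ \cite{Lo}. What appears to
be new is the use of a single sheaf at the top of the tower to control all
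of its stages.

Section two constructs the tower. Sections three and four prove the two
observations, and section five deduces the theorem. Section six contains
some consequences.

\medskip
The ground field $k$ is any field of characteristic zero. As usual, $X^n_B$
means the component of the fiber power that dominates $B$. The hypothesis
on $f$ means that the geometric generic fiber is integral and has a
desingularization of general type. Replacing $k$ by its algebraic closure
in $k(B)$, we may assume that $B$ is geometrically integral; the same then
holds for all the varieties constructed below. We write $D\succeq D'$ when
$D-D'$ is pseudo-effective, that is, numerically a limit of effective
$\mathbb{Q}$-divisors. This relation is preserved by surjective pullback,
and if $D'$ is big then so is $D$. Bigness, pseudo-effectivity and generic
generation by sections are unaffected by field extension, so theorems about
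them proved over $\mathbb{C}$ apply over $k$.

\section{Pluricanonical Configurations}
Let $F$ be a smooth projective model of the generic fiber of $f$. Fix $m$
such that $|mK_F|$ maps $F$ birationally onto its image
$$Z\subset\PP^{r-1}_{k(B)},\qquad r=h^0(F,mK_F).$$
The function field $\Omega_n$ of $X^n_B$ is the function field of $Z^n$
over $k(B)$. The projections give points $x_1,\dots,x_n\in Z(\Omega_n)$,
and $x_j$ is the generic point of $Z$ over $\Omega_{j-1}$.

If $s_1,\dots,s_l$ are forms of the same degree which are linearly
independent on $Z$, then $\det\bigl(s_a(x_j)\bigr)_{a,j\le l}\neq0$. This
follows by induction on $l$, expanding along the last column. We use it
twice. First, any $r$ of the $x_j$ are linearly independent. Second, choose
$e$ such that $Z$ is the zero set of some forms of degree $e$, and choose
$q\geq r+2$ at least as large as the dimension of the space of restrictions
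to $Z$ of forms of degree $e$. Then
\begin{equation}\label{interp}
\text{a form of degree $e$ vanishing at $x_1,\dots,x_q$ vanishes on $Z$,}
\end{equation}
whatever extension of $\Omega_q$ its coefficients lie in.

Let $\gamma\in PGL_r(\Omega_{r+1})$ send $x_1,\dots,x_r$ to the coordinate
points and $x_{r+1}$ to $(1:\dots:1)$, and put $y_j=\gamma x_j$. Represent
$x_j$ by a vector $v_j$, and let $D_a(j)$ be the determinant of
$(v_1,\dots,v_r)$ with $v_a$ replaced by $v_j$. For $j\geq r+2$, Cramer's
rule gives
\begin{equation}\label{cross}
y_j=(\phi_{j,1}:\dots:\phi_{j,r-1}:1),\qquad
\phi_{j,a}=\frac{D_a(j)\,D_r(r+1)}{D_a(r+1)\,D_r(j)}.
\end{equation}
We call the $\phi_{j,a}$ the \emph{cross-ratios} of $(x_1,\dots,x_n)$. Each
vector occurs equally often in the numerator and the denominator, and at
most twice in each. The cross-ratios do not depend on the representatives
$v_j$ or on the coordinates in $\PP^{r-1}$. For $n\geq q$ set
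$$\Lambda_n=k\bigl(\phi_{j,a}: r+2\le j\le n,\ 1\le a<r\bigr)
\subset\Omega_n.$$

By a \emph{list} we mean a sequence $I=(i_1,\dots,i_l)$ of distinct
elements of $\{1,\dots,n\}$. If $l\geq q$, the inclusion
$\Omega_l\to\Omega_n$ sending $x_j$ to $x_{i_j}$ carries $\Lambda_l$ into
$\Lambda_n$. Indeed, the cross-ratios of $(x_{i_1},\dots,x_{i_l})$ equal
those of $(y_{i_1},\dots,y_{i_l})$, and these points are defined over
$\Lambda_n$. In particular, permutations of the points act on $\Lambda_n$.

Now we choose models. Let $S=W_q$ be a smooth projective model of
$\Lambda_q$ on which each of its
$$N=(r-1)(q-r-1)$$
cross-ratios $\phi$ is a morphism to $\PP^1$. Together they map $S$
birationally onto its image in $(\PP^1)^N$, so the class
$$A=\sum_\phi\phi^*\OO(1)$$
is nef and big. For $n>q$, choose inductively a smooth projective model
$W_n$ of $\Lambda_n$ on which the finitely many dominant maps
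$$\pi_I:W_n\longrightarrow W_l,$$
for lists $I$ of length $l$ with $q\le l<n$, are all morphisms. An
unlabelled map $W_n\to W_{n-1}$ is the one forgetting the last point. The
inclusion $\Lambda_n\subset\Omega_n$ defines a dominant rational map
$h:X^n_B\dashrightarrow W_n$.

\begin{prop}\label{tower}
\begin{enumerate}
\item There is a variety $U\subset\PP^{r-1}$ over $\Lambda_q$ which becomes
$\gamma Z$ over $\Omega_q$. For $j>q$, the generic fiber of
$W_j\to W_{j-1}$ is birational to $U_{\Lambda_{j-1}}$, with its generic
point corresponding to $y_j$.
\item For $n\geq q$, the map $h$ is generically finite on the general fiber
of $X^n_B\to B$.
\end{enumerate}
\end{prop}
The forms of degree $e$ vanishing at $y_1,\dots,y_q$ make up a linear space
defined over $\Lambda_q$. Let $U$ be their zero set, with its reduced
structure. By (\ref{interp}), $U$ becomes $\gamma Z$ over $\Omega_q$. The
point $y_j$ is generic on $U$ over $\Omega_{j-1}$, hence also over the
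subfield $\Lambda_{j-1}$. Since $\Lambda_j=\Lambda_{j-1}(y_j)$, this proves
the first part.

For the second part it suffices to treat the geometric generic fiber, so we
work over an algebraic closure of $k(B)$. On a dense open subset of $Z^n$
the determinants used above are nonzero, and (\ref{interp}) holds. If two
tuples in this subset have the same cross-ratios, a projective
transformation takes one to the other, and by (\ref{interp}) it preserves
$Z$. The stabilizer of $Z$ in $PGL_r$ is a linear algebraic group, and it
acts faithfully because $Z$ contains a projective frame. If it were
infinite it would contain $\mathbb{G}_a$ or $\mathbb{G}_m$, and the orbits
would make $Z$ uniruled. As $Z$ is of general type, the stabilizer is
finite. So only finitely many tuples in our open set have given
cross-ratios. $\square$

\section{Evaluation Maps are Regular}
Let $p:T'\to T$ and $\xi:W\to T'$ be surjective morphisms of smooth
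projective varieties, and assume that the generic fiber of $p$ is
geometrically integral. Put $P=T'\times_TW$. The generic fiber $P_\eta$ of
$P\to W$ is smooth, its canonical bundle is the pullback of
$\omega_{T'/T}$, and $\xi$ defines a rational point on it.

Let $g:Y\to W$ be a morphism from a smooth projective variety, with a given
birational map between its generic fiber and $P_\eta$. The generic stalk of
$g_*\omega^m_{Y/W}$ is then $H^0(P_\eta,\omega^m_{P_\eta})$. Evaluation at
the point $\xi$ maps this to the generic stalk of $\xi^*\omega^m_{T'/T}$.

\begin{prop}\label{eval}
Evaluation at $\xi$ extends to a homomorphism of sheaves on $W$
$$g_*\omega^m_{Y/W}\longrightarrow\xi^*\omega^m_{T'/T}.$$
\end{prop}
Let $Q$ be the normalization of the closure of $P_\eta$ in $P$. It has a
finite morphism
$$\nu=(\nu_1,\nu_2):Q\longrightarrow M=T'\times W,$$
whose image has codimension $c=\dim T$. We first show that the
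identification of canonical bundles on $P_\eta$ extends to an inclusion
\begin{equation}\label{subadj}
\omega_{Q/W}\subset\nu_1^*\omega_{T'/T}
\quad\text{on the smooth locus of $Q$.}
\end{equation}

Write $\mathcal{G}=\omega_{T'/T}\boxtimes\omega_W$. The subscheme
$P\subset M$ is the preimage of the diagonal of $T\times T$. So on a small
affine open subset of $M$ it is cut out by the pullbacks of $c$ local
equations of the diagonal. Let $C_\bullet$ be the Koszul complex of these
$c$ functions; we do not need it to be exact. The conormal bundle of the
diagonal has determinant $\omega_T$, so the top cohomology of
$\mathcal{H}om(C_\bullet,\omega_M)$ is
$(\omega_M\otimes\omega_T^{-1})|_P=\mathcal{G}|_P$. Apply
$R\mathcal{H}om(-,\omega_M)$ to the map $C_\bullet\to\nu_*\OO_Q$, and take
cohomology in degree $c$. We get
$$\nu_*\omega_Q=\mathcal{E}xt^c_M(\nu_*\OO_Q,\omega_M)
\longrightarrow\mathcal{G}|_P\longrightarrow\nu_*\nu^*\mathcal{G},$$
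where the equality is duality for the finite morphism $\nu$
\cite[Ch.~III]{RD}. Along $P_\eta$ the complex $C_\bullet$ resolves
$\OO_P=\nu_*\OO_Q$, and the composite is the usual adjunction isomorphism.
Thus the sections of $\nu_*\omega_Q$ over our affine open set are regular
as sections of $\nu^*\mathcal{G}$. They generate $\omega_Q$ over its
preimage, because $\nu$ is finite. This proves (\ref{subadj}).

Now let $s$ be a section of $g_*\omega^m_{Y/W}$ over an open set
$V\subset W$. The birational map $Q\dashrightarrow Y$ is defined in
codimension one. So $s$ gives a section of $\omega^m_{Q/W}$ on
$\nu_2^{-1}(V)$, away from a subset of codimension two. By (\ref{subadj})
and the normality of $Q$, it is a regular section of
$\nu_1^*\omega^m_{T'/T}$ on all of $\nu_2^{-1}(V)$. Finally, since $W$ is
normal and $\nu$ is finite, the rational point $\xi$ of $P_\eta$ extends to
a morphism $W\to Q$ lifting $(\xi,\mathrm{id})$. Pulling $s$ back along it
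gives a regular section of $\xi^*\omega^m_{T'/T}$ over $V$. $\square$

\section{Cross-Ratios Bound the Canonical Class}
We need the following theorem \cite[Theorem III]{V1}. Square brackets
denote the reflexive hull.
\begin{thm}[Viehweg's Weak Positivity Theorem]
Let $g:Y\to W$ be a surjective morphism of smooth projective varieties with
connected general fiber, let $E=g_*\omega^m_{Y/W}$ with $m\geq1$, and let
$H$ be an ample line bundle on $W$. For every integer $\alpha>0$ there is
an integer $\beta>0$ such that
$\operatorname{Sym}^{[\alpha\beta]}(E)\otimes H^\beta$ is generically
generated by global sections.
\end{thm}
The sheaf $E$ is locally free outside codimension two, so it has a
determinant line bundle on $W$. We use the theorem only through the next
lemma, and from here on we write line bundles additively.
\begin{lm}\label{psef}
If $E$ has rank $r>0$, then $\det E\succeq0$. If a line bundle $L$ receives
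a nonzero map from $E$, then $L\succeq0$.
\end{lm}
The determinant of the sheaf in the theorem has a nonzero section, and its
class is a positive multiple of $\frac{\alpha}{r}\det E+H$. The same sheaf
maps generically onto $\beta(\alpha L+H)$, which therefore also has a
nonzero section. Divide by $\alpha$ and let $\alpha\to\infty$. $\square$

\medskip
We return to the varieties of section two. The point of the following
inequality is that $S$, $A$, $m$ and $N$ do not depend on $n$.
\begin{prop}\label{bound}
Let $I_0,\dots,I_t$ be pairwise disjoint lists of length $q$ in
$\{1,\dots,n\}$, with $t\geq1$. Then
$$K_{W_n}\succeq\pi_{I_0}^*K_S+\frac{1}{2mN}\sum_{l=1}^t\pi_{I_l}^*A.$$
\end{prop}
Our requirement on the model $W=W_n$ is symmetric in the points, so we may
renumber them and assume $I_0=(1,\dots,q)$. For $q<j\le n$, let
$\xi_j:W\to W_j$ be the map down the tower, and put
$L_j=m\,\xi_j^*K_{W_j/W_{j-1}}$. Then
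\begin{equation}\label{sum}
m\,(K_W-\pi_{I_0}^*K_S)=\sum_{j=q+1}^nL_j.
\end{equation}

Choose a smooth projective variety $Y$ with a morphism $g:Y\to W$ whose
generic fiber is birational to $U_{\Lambda_n}$, and set
$E=g_*\omega^m_{Y/W}$. By Proposition \ref{tower}, this one family is
birational to the pullback of each of the families $W_j\to W_{j-1}$, and
$\xi_j$ corresponds to the point $y_j$. Proposition \ref{eval} gives
evaluation maps
$$\varepsilon_j:E\longrightarrow L_j,\qquad q<j\le n.$$
Over $\Omega_n$ we have $U=\gamma Z$, so the generic stalk of $E$ becomes
$H^0(F,mK_F)\otimes\Omega_n$. Under this identification $\varepsilon_j$
evaluates forms at the point of $F$ corresponding to $x_j$. In other words,
$E$ has rank $r$, and at the generic point $\varepsilon_j$ is a vector of
homogeneous coordinates for $x_j$. In particular $\varepsilon_j\neq0$, and
Lemma \ref{psef} gives
\begin{equation}\label{pos}
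\det E\succeq0,\qquad L_j\succeq0.
\end{equation}

For distinct $j_1,\dots,j_r>q$, the determinant
$\varepsilon_{j_1}\wedge\dots\wedge\varepsilon_{j_r}$ is a nonzero global
section of $L_{j_1}+\dots+L_{j_r}-\det E$. Let $I$ be one of
$I_1,\dots,I_t$, and let $\phi$ be one of the $N$ cross-ratios on $S$. We
may compute $\phi\circ\pi_I$ from (\ref{cross}), using the $\varepsilon_j$
with $j\in I$ as coordinate vectors. This expresses it as the quotient of
two global sections of a single line bundle
$$\sum_{j\in I}\mu_jL_j-2\det E,\qquad \mu_j\in\{0,1,2\}.$$
The divisor of the denominator contains the polar divisor of
$\phi\circ\pi_I$, whose class is $\pi_I^*\phi^*\OO(1)$. Using (\ref{pos}),
we find
$$2\sum_{j\in I}L_j\ \succeq\ \sum_{j\in I}\mu_jL_j-2\det E
\ \succeq\ \pi_I^*\phi^*\OO(1).$$
Summing over $\phi$ gives $2N\sum_{j\in I}L_j\succeq\pi_I^*A$. Now sum over
the disjoint lists $I_1,\dots,I_t$ and substitute in (\ref{sum}). The
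unused $L_j$ are pseudo-effective by (\ref{pos}), so the proposition
follows. $\square$

\section{Proof of the Correlation Theorem}
By Proposition \ref{tower}, it remains to show that $K_{W_n}$ is big for
all large $n$. Since $A$ is big, there is an integer $t_0\geq0$ with
\begin{equation}\label{tzero}
K_S+\frac{t_0}{2mN}A\succeq0.
\end{equation}
Let $n\geq q(t_0+2)$, so that $t=\lfloor n/q\rfloor-1$ exceeds $t_0$. Let
$\mathcal{I}$ be the set of all lists of length $q$ in $\{1,\dots,n\}$.

Each ordering of $\{1,\dots,n\}$ begins with $t+1$ consecutive lists
$I_0,\dots,I_t$ of length $q$. Apply Proposition \ref{bound} to these, and
average over all $n!$ orderings. For each $l$, the list $I_l$ takes every
value in $\mathcal{I}$ equally often. Hence
$$K_{W_n}\ \succeq\ \frac{1}{|\mathcal{I}|}\sum_{I\in\mathcal{I}}
\pi_I^*\Bigl(K_S+\frac{t}{2mN}A\Bigr)
\ \succeq\ \frac{t-t_0}{2mN|\mathcal{I}|}\sum_{I\in\mathcal{I}}\pi_I^*A.$$
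The last sum is the pullback of an ample class under the morphism
$$(\phi\circ\pi_I)_{\phi,I}:W_n\longrightarrow(\PP^1)^{N|\mathcal{I}|}.$$
Every generator $\phi_{j,a}$ of $\Lambda_n$ is a coordinate of this
morphism: take a list beginning with $(1,\dots,r+1,j)$. So the morphism is
birational onto its image, and the sum is big. Therefore $K_{W_n}$ is big,
and Theorem \ref{main} holds with $W=W_n$. $\square$

\section{Consequences of the Correlation Theorem}
When $B$ is geometrically integral, $W_n$ and $h$ are constructed over the
given ground field. This is the form of the theorem needed to deduce
uniformity statements from Lang's conjectures, for which we refer to
\cite{CHM}, \cite[\S6]{Ha} and \cite{AV}. We add two consequences of the
proof itself. The first is a bound on $n$ involving only the fiber.

\begin{cor}
With $m,r,q$ as in section two, the conclusion of Theorem \ref{main} holds
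for all $n\geq2mr^2q^3$. For a family of surfaces it holds for all
$$n\geq10\,P_5^2\,P_{125K^2}^3,\qquad P_l=\chi+\binom{l}{2}K^2,$$
where $K^2$ and $\chi=\chi(\OO)$ are the invariants of the minimal model of
the general fiber.
\end{cor}
As $A$ is nef and big, Kawamata--Viehweg vanishing
\cite[Theorem 4.3.1]{La} gives $h^0(K_S+jA)=\chi(K_S+jA)$ for $j\geq1$. The
right side is a nonzero polynomial in $j$ of degree $\dim S\le N$, so it is
nonzero for some $j$ with $1\le j\le N+1$. Thus (\ref{tzero}) holds with
$t_0=2mN(N+1)$, and
$$q(t_0+2)\le2mq(N+1)^2\le2mr^2q^3.$$
For a minimal surface of general type, $P_l$ is the $l$th plurigenus when
$l\geq2$, and $|5K|$ is base point free and birational \cite{Bo}. So we may
take $m=5$ and $r=P_5$, and $Z$ has degree $25K^2$. A variety of degree $e$
is the zero set of forms of degree $e$, namely the equations of the cones
over its general projections to hypersurfaces. We may therefore take
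$e=25K^2$ and $q=P_{5e}$. $\square$

\medskip
The case of maximal variation, which is the first thing proved in
\cite{CHM,Ha,Ab}, now comes last.
\begin{cor}
Suppose in addition that $k$ is algebraically closed and that, over a dense
open subset of $B$, each fiber of $f$ is birational to only finitely many
others. Then $X^n_B$ is of general type for all $n\geq2mr^2q^3$.
\end{cor}
Spread out (\ref{interp}) over a dense open subset of $X^n_B$. For a point
of this subset lying over $b\in B$, the fiber $X_b$ is birational to the
zero set of the forms of degree $e$ through $y_1,\dots,y_q$. This zero set
depends only on the image of the point under $h$. So, after shrinking the
open subset, each fiber of $h$ lies over finitely many points of $B$, and
it is finite by Proposition \ref{tower}. Hence $X^n_B$ is generically
finite over the variety $W_n$, which is of general type. $\square$

\begin{thebibliography}{CHM}
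\bibitem[Ab]{Ab} D. Abramovich, A high fibered power of a family of
varieties of general type dominates a variety of general type,
\emph{Invent. Math.} 128 (1997), 481--494.
\bibitem[AK]{AK} D. Abramovich and K. Karu, Weak semistable reduction in
characteristic 0, \emph{Invent. Math.} 139 (2000), 241--273.
\bibitem[AV]{AV} D. Abramovich and J. F. Voloch, Lang's conjectures,
fibered powers, and uniformity, \emph{New York J. Math.} 2 (1996), 20--34.
\bibitem[Bo]{Bo} E. Bombieri, Canonical models of surfaces of general type,
\emph{Publ. Math. IH\'ES} 42 (1973), 171--219.
\bibitem[Ca]{Ca} L. Caporaso, Moduli theory and arithmetic of algebraic
varieties, arXiv:math/0311465.
\bibitem[CHM]{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of
rational points, \emph{J. Amer. Math. Soc.} 10 (1997), 1--35; update and
corrections, \emph{Tunis. J. Math.} 4 (2022), no.~1.
\bibitem[DO]{DO} I. Dolgachev and D. Ortland, \emph{Point sets in
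projective spaces and theta functions}, Ast\'erisque 165, 1988.
\bibitem[H]{RD} R. Hartshorne, \emph{Residues and duality}, Lecture Notes
in Math. 20, Springer, 1966.
\bibitem[Ha]{Ha} B. Hassett, Correlation for surfaces of general type,
\emph{Duke Math. J.} 85 (1996), 95--107; arXiv:alg-geom/9507015.
\bibitem[K1]{K1} J. Koll\'ar, Subadditivity of the Kodaira dimension:
fibers of general type, \emph{Adv. Stud. Pure Math.} 10 (1987), 361--398.
\bibitem[K2]{K2} J. Koll\'ar, Projectivity of complete moduli,
\emph{J. Differential Geom.} 32 (1990), 235--268.
\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.
\bibitem[Lo]{Lo} A. Logan, The Kodaira dimension of moduli spaces of curves
with marked points, \emph{Amer. J. Math.} 125 (2003), 105--138.
\bibitem[V1]{V1} E. Viehweg, Weak positivity and the additivity of the
Kodaira dimension for certain fibre spaces, \emph{Adv. Stud. Pure Math.} 1
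(1983), 329--353.
\bibitem[V2]{V2} E. Viehweg, Weak positivity and the additivity of the
Kodaira dimension II: the local Torelli map, in \emph{Classification of
algebraic and analytic manifolds}, Progr. Math. 39, Birkh\"auser, 1983,
567--589.
\end{thebibliography}
\end{document}
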